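# Exponential integer parts: universal conservativity and a strict hierarchy of cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle two questions of Jeřábek about the theory TEIP of exponential integer parts of real closed exponential fields. TEIP has the same universal consequences as open induction, and it is not finitely axiomatizable over open induction. In fact, it has no axiomatization of bounded quantifier complexity. We also answer Kovalyov's conservativity question in the language with exponentiation. The proofs rest on an axiomatization of TEIP by definable cuts.

## 1. The problems and the results

Let $L=\{0,1,+,\cdot,<\}$. The theory IOpen consists of $\mathrm{PA}^-$ and induction for quantifier-free $L$-formulas. An *integer part* of an ordered field is a discretely ordered subring containing a floor for every element of the field. By Shepherdson's theorem [Sh], the models of IOpen are exactly the nonnegative parts of integer parts of real closed fields.

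A *real closed exponential field* is a real closed field $F$ with an isomorphism $\exp:(F,+,<)\to(F^{>0},\cdot,<)$ such that $\exp(1)=2$. An *exponential integer part* is the nonnegative part of an integer part, provided it is closed under $\exp$. The $L$-theory of all exponential integer parts is called TEIP.

Let $\mathrm{TEIP}_P$ be IOpen together with the axioms
$$x>0\to\exists u\,(P(u)\land u\le x<2u),$$
$$P(u)\land P(v)\land u\le v\to\exists w\,(P(w)\land uw=v).$$
Let $\mathrm{TEIP}^+_{\exp}$ be IOpen together with
$$\exp(1)=2,\qquad \exp(x+y)=\exp(x)\exp(y),\qquad \exp(x)>x,\tag{Exp}$$
$$x>0\to\exists y\,\bigl(\exp(y)\le x<\exp(y+1)\bigr).\tag{Log}$$
Jeřábek [J, §3] proved that TEIP is the set of $L$-consequences of either of these theories.

### Previous results

Jeřábek left two questions open.

1. **Is TEIP conservative over IOpen for universal sentences?** It is not conservative for $\Pi_1$ sentences [J]. The best positive result is due to Kovalyov [K1, November 2026]: the weaker theory $\mathrm{IOpen}+(\mathrm{Exp})$ is $\Pi_1$-conservative over IOpen. His construction does not supply (Log), and the question is still listed as open in [K2, December 2026]. He also asks in [K1] whether $\mathrm{TEIP}^+_{\exp}$ is conservative over $\mathrm{IOpen}+(\mathrm{Exp})$ for universal sentences that may contain $\exp$.

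2. **Is TEIP finitely axiomatizable over IOpen?** Jeřábek axiomatized TEIP by an infinite sequence of game sentences. He proved that the formulas obtained by removing their outermost pair of quantifiers form a strict hierarchy. This does not separate the sentences themselves.

### New results

Define
$$R_0(u):\quad u>0,$$
$$R_{k+1}(u):\quad u>0\land\forall x\Bigl(0<x\le u\to\exists d,e\,\bigl(de=u\land d\le x<2d\land R_k(d)\land R_k(e)\bigr)\Bigr),$$
$$C_k(x):\quad\exists u\,(x\le u\land R_k(u)).$$
Thus $R_k(u)$ says that $u$ can be factored at every scale, to depth $k$. Each $C_k$ defines a cut, provably in $\mathrm{PA}^-$.

**Theorem 1.** TEIP is axiomatized by $\mathrm{IOpen}+\{\forall x\,C_k(x):k\in\mathbb N\}$.

A *$\mathbb Z$-ring* is a discretely ordered ring $D$ with $D/nD=\mathbb Z/n\mathbb Z$ for all $n\ge1$. Every model of IOpen is the nonnegative part of a $\mathbb Z$-ring.

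**Theorem 2.** For every countable $\mathbb Z$-ring $D$, the semiring $D^{\ge0}$ embeds in a model of $\mathrm{TEIP}^+_{\exp}$. If $D^{\ge0}$ carries a function satisfying (Exp), the embedding can be chosen to preserve it. Consequently:

- TEIP and $\mathrm{TEIP}^+_{\exp}$ are conservative over IOpen for universal $L$-sentences.
- $\mathrm{TEIP}^+_{\exp}$ is conservative over $\mathrm{IOpen}+(\mathrm{Exp})$ for universal $L\cup\{\exp\}$-sentences.

In particular, a Diophantine equation is solvable in some exponential integer part if and only if it is solvable in some model of IOpen.

A $\forall_k$ sentence is a prenex sentence with $k$ alternating, possibly empty, quantifier blocks, starting with $\forall$. All quantifiers count, including bounded ones.

**Theorem 3.** For every $k$ there is a nonstandard model of IOpen that satisfies $\forall x\,C_k(x)$ and every $\forall_k$ consequence of TEIP, and in which $C_{k+1}$ defines the standard numbers.

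Hence the hierarchy in Theorem 1 is strict at every level, and no set of sentences of bounded quantifier complexity axiomatizes TEIP over IOpen. In particular, no finite set does.

### Method and notation

Our use of cuts resembles that of Hetzl and Wong [HW]. They rewrite arithmetical statements as $\forall x\,\varphi(x)$ with $\varphi$ inductive. They then obtain separations from nonstandard models in which a definable cut has one closure property but lacks another.

Here, Theorem 1 replaces the requirement of a coherent system of powers of two by the totality of the cuts $C_k$. These cuts can be controlled by adjoining one factorization at a time. Adjoining factorizations freely gives Theorem 2, and limiting their depth gives Theorem 3.

We also use Wilkie's method of adjoining integer parts [W], a back-and-forth argument from [J], finite forcing [BR], and Steel's idea of retagging [St]. We prove the versions we need.

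In an ordered field, $a\preceq b$ means $|a|\le n|b|$ for some $n\in\mathbb N$. Write $a\asymp b$ if $a\preceq b\preceq a$, and $a\prec b$ if $b\not\preceq a$. An element is *finite* if it is $\preceq1$, and *infinite* otherwise. Exponents in expressions such as $2^j$ are standard.

## 2. The axiomatization by cuts

**Lemma 4.** For each $k$, IOpen proves:

- (a) $R_{k+1}(u)\to R_k(u)$;
- (b) $R_k(1)$ and $R_k(2)$;
- (c) $R_k(u)\land R_k(v)\to R_k(uv)$.

*Proof.* Each part is proved by induction on $k$, and (a) and (b) are immediate. For (c), assume $R_{k+1}(u)$, $R_{k+1}(v)$ and $0<x\le uv$.

If $x\le u$, factor $u=de$ at $x$ and use $uv=d(ev)$. Otherwise let $y=\lfloor x/u\rfloor\in[1,v]$ and factor $v=de$ at $y$. Then $ud\le x<u(y+1)\le2ud$, and we use $uv=(ud)e$. In both cases the factors satisfy $R_k$ by (a) and the induction hypothesis. ∎

For $v=2$ this argument works in $\mathrm{PA}^-$. So $C_k$ is a cut in the sense of [HW], and $\forall x\,C_k(x)$ is equivalent to its induction axiom.

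For the next two lemmas, let $N$ be an $\aleph_1$-saturated model of $\mathrm{IOpen}+\{\forall x\,C_k(x):k\in\mathbb N\}$. Call $u\in N$ *rich* if it satisfies every $R_k$. Lemma 4 and saturation give the following facts.

- Rich elements are cofinal, include $1$ and $2$, and are closed under products.
- If $u$ is rich and $0<x\le u$, then $u=de$ with $d,e$ rich and $d\le x<2d$.
- If $u$ is infinite and rich, so is $2^ju$ for every $j\in\mathbb Z$. For $j=-1$, apply the preceding fact with $x=2$.

Call a countable multiplicative group $H$ of positive elements of the fraction field of $N$ *good* if $2\in H$, the quotient $H/2^{\mathbb Z}$ is divisible, and every $h\ge1$ in $H$ is a rich element of $N$. The group $2^{\mathbb Z}$ is good, and so is the union of a countable chain of good groups.

**Lemma 5.** If $H$ is good and $0<x\in N$, then some good $H'\supseteq H$ contains an element $u$ with $u\le x<2u$.

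*Proof.* If $x\asymp h$ for some $h\in H$, take $u=2^jh$ for a suitable $j$. Assume otherwise. Consider the following conditions on positive elements $z_1,z_2,\ldots$ of $N$:

1. $z_1\le x<2z_1$.
2. $\bigvee_{0\le j<m}z_n=2^jz_{nm}^m$, for all $n,m\ge1$.
3. One of $z_n^ah$ and $(z_n^ah)^{-1}$ lies in $N$ and satisfies $R_k$, for all $n,a\ge1$, $h\in H$ and $k\in\mathbb N$.

Suppose they hold, and let $H'$ be generated by $H$ and the $z_n$. By (2), every element of $H'$ has the form $z_n^ah$ with $a\in\mathbb Z$, and $H'/2^{\mathbb Z}$ is divisible. By (3), $H'$ is good, and we can take $u=z_1$. By saturation, it therefore suffices to satisfy finitely many of the conditions.

Let $\ell$ be a common multiple of the indices of the variables that occur. For each instance of (3) that occurs, use divisibility to write $h=2^i\beta^{-a\ell/n}$ with $\beta\in H$. Let $B$ consist of $1$ and these finitely many $\beta$.

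Put $y=\lfloor x^{1/\ell}\rfloor$. Since $y^\ell\asymp x$, no element of $H$ is $\asymp y$. Let $b$ be the largest element of $B$ below $y$, and let $c$ be the smallest element of $B$ above $y$. If there is none above $y$, put $c=bv$ for a rich $v\succ y$. In both cases $c/b$ is rich and $b\prec y\prec c$.

Factor $c/b=de$ with $d,e$ rich and $d\le\lfloor y/b\rfloor<2d$. Both factors are infinite. Set $z=bd$, so that $z\le y<2z$. For each $\beta\in B$, either $\beta\le b$ and $z/\beta=d(b/\beta)$, or $\beta\ge c$ and $\beta/z=e(\beta/c)$. So one of $z/\beta$ and $\beta/z$ is infinite and rich.

Choose $0\le J<\ell$ with $2^Jz^\ell\le x<2^{J+1}z^\ell$. For $n\mid\ell$, put
$$z_n=2^{\lfloor J/n\rfloor}z^{\ell/n}.$$
These elements satisfy (1) and the relevant instances of (2). Each relevant $z_n^ah$ is a power of $2$ times $(z/\beta)^{a\ell/n}$, so (3) holds too. ∎

**Lemma 6.** Given a good $H$ and a countable $X\subseteq N$, there are a countable elementary submodel $M$ of $N$ containing $X$ and a set $P\supseteq H^{\ge1}$ such that $(M,P)\models\mathrm{TEIP}_P$.

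*Proof.* Starting from $H_0=H$, build increasing chains of good groups $H_i$ and countable elementary submodels $M_i$. Choose $M_i\supseteq X\cup H_i^{\ge1}$. By Lemma 5, choose $H_{i+1}$ to meet $(x/2,x]$ for every positive $x\in M_i$. Take $M=\bigcup_iM_i$ and $P=\bigcup_iH_i^{\ge1}$. The first axiom for $P$ holds by construction. The second holds because $\bigcup_iH_i$ is a group. ∎

**Proof of Theorem 1.** By Lemma 6, every model of the proposed axioms is elementarily equivalent to a reduct of a model of $\mathrm{TEIP}_P$. It therefore satisfies TEIP.

Conversely, $\mathrm{TEIP}_P$ proves $P(1)$, and hence $\neg P(0)$. Its two axioms then give $P(u)\to R_k(u)$ by induction on $k$. Since $P$ is cofinal, $\forall x\,C_k(x)$ follows. ∎

## 3. Adjoining factorizations

Let $\widehat{\mathbb Z}=\prod_p\mathbb Z_p$ and $\mathbb A=\widehat{\mathbb Z}\otimes\mathbb Q$. Recall that $\mathbb Q\cap\widehat{\mathbb Z}=\mathbb Z$ and $\mathbb A=\mathbb Q+\widehat{\mathbb Z}$.

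An *admissible ring* is a countable ordered domain $A\supseteq\mathbb Q$ whose finite elements are all rational, equipped with a ring homomorphism $\rho:A\to\mathbb A$. Every nonzero element of $A$ is then $\succeq1$. Put
$$A^\circ=\rho^{-1}(\widehat{\mathbb Z}),\qquad M(A)=(A^\circ)^{\ge0},$$
and let $F(A)$ be the real closure of the fraction field of $A$.

The ring $A^\circ$ is discretely ordered, and $A=A^\circ+\mathbb Q$. By Shepherdson's theorem, $M(A)\models\mathrm{IOpen}$ provided that

**(IP)** every element of $F(A)$ is at finite distance from an element of $A$.

A countable $\mathbb Z$-ring $D$ has a remainder homomorphism $D\to\widehat{\mathbb Z}$. This makes $A=D\otimes\mathbb Q$ admissible, with $D\subseteq A^\circ$. Unions of countable chains of admissible rings are admissible.

Call $u\in A^\circ$ *eligible* if it is positive and infinite and the $2$-adic component of $\rho(u)$ is zero. Then $2^ju\in M(A)$ for all $j\in\mathbb Z$.

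### Four kinds of extension

Fix an admissible $A$ and write $F=F(A)$. Choose a real number in $(1,2)$ that is transcendental over the countable field of standard parts of finite elements of $F$. By compactness, some ordered field extension of $F$ contains an element $\tau$ with this standard part. For any Laurent polynomial over $F$,
$$\sum_i c_i\tau^i\asymp\max_i|c_i|.\tag{†}$$
To see this, divide by a coefficient of largest absolute value and take standard parts. In particular, $\tau$ is transcendental over $F$.

We use the following *steps* $A\subset A'$.

- **Small step.** Put $A'=A[x]$, where $x>0$ is infinite and $x\prec c$ for every infinite $c\in F$.
- **Large step.** Put $A'=A[x]$, where $x>F$.
- **Approximation step.** Given $r\in F$ at infinite distance from every element of $A$, put $A'=A[x]$, where $x=r+\tau$.
- **Splitting step.** Given an eligible $u\in A$ and a positive $s\in F$ with $1\prec s\prec u$, put $A'=A[d,e]$, where $d=s\tau$ and $e=u/d$.

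The elements needed for small and large steps exist in ordered field extensions of $F$, by compactness. In the first three steps $x$ is transcendental over $F$, and we set $\rho(x)=0$.

In a splitting step,
$$A'=A\oplus\bigoplus_{i\ge1}Ad^i\oplus\bigoplus_{i\ge1}Ae^i\cong A[X,Y]/(XY-u).$$
Let $\rho(d)$ have component $0$ at the prime $2$ and component $1$ at every odd prime, and let $\rho(e)=\rho(u)$. Then $\rho(d)\rho(e)=\rho(u)$, so this defines an extension of $\rho$. Both $d$ and $e$ are eligible, as is the element added in a large step.

**Lemma 7.** Each step produces an admissible ring.

*Proof.* We show that every finite element of $A'$ lies in $A$.

In a small or large step, no power $x^i$ with $i\ne0$ is $\asymp$ an element of $F$, since $F$ is real closed. The nonzero terms of a polynomial $\sum a_ix^i$ therefore have distinct magnitudes. Those with $i>0$ are infinite, so every nonconstant polynomial is infinite.

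In an approximation step, suppose that $f=\sum_{i\le m}a_iX^i\in A[X]$ has degree $m\ge1$ and that $f(r+\tau)$ is finite. By (†), the coefficients of $\tau^m$ and $\tau^{m-1}$ are finite. These are $a_m$ and $ma_mr+a_{m-1}$. Hence $a_m\in\mathbb Q\setminus\{0\}$, and $r$ is at finite distance from $-a_{m-1}/(ma_m)\in A$. This is a contradiction.

In a splitting step, an element of $A'$ has the form
$$a_0+\sum_{i\ge1}a_is^i\tau^i+\sum_{i\ge1}b_i(u/s)^i\tau^{-i}.$$
Every nonzero coefficient of a nonzero power of $\tau$ is infinite. Apply (†). ∎

The next lemma limits the new divisors that a step can create.

**Lemma 8.** Let $A\subset A'$ be a step.

- (a) $A'\cap\operatorname{Frac}(A)=A$.
- (b) Suppose $0\ne a\in A$ and $a=fg$, where $f,g\in A'$ and $f\notin A$. Then the step is a splitting $u=de$, the element $u$ divides $a$ in $A$, and $d$ or $e$ divides $f$ in $A'$.

*Proof.* Grade $A'$ by $\deg x=1$, or by $\deg d=1$ and $\deg e=-1$. Its degree-zero part is $A$. Since $x$, or $d$, is transcendental over $\operatorname{Frac}(A)$, (a) follows.

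In a $\mathbb Z$-graded domain, factors of a nonzero homogeneous element are homogeneous. In (b), therefore, $f$ and $g$ have opposite nonzero degrees. So the step is a splitting, and $\{f,g\}=\{bd^i,ce^i\}$ for some $b,c\in A$ and $i\ge1$. Thus $a=bcu^i$. ∎

By (a), divisibility between elements of a ring is unchanged by any chain of later steps.

**Lemma 9.** Let $A$ be admissible, and let $W_0\supseteq W_1\supseteq\cdots$ be sets of eligible elements. Suppose that whenever $u\in W_{r+1}$, $x\in M(A)$ and $1\prec x\prec u$, there are $d,e\in W_r$ with $de=u$ and $d\asymp x$. Then $M(A)\models R_r(2^ju)$ for all $u\in W_r$ and $j\in\mathbb Z$.

*Proof.* Standard powers of $2$ satisfy every $R_r$. We use induction on $r$, the case $r=0$ being trivial. Let $u\in W_{r+1}$ and $0<x\le2^ju$.

If $x$ is finite, put $(d,e)=(1,u)$. If $x\asymp u$, put $(d,e)=(u,1)$. Otherwise take $d,e$ from the hypothesis. Choose $i\in\mathbb Z$ with $2^id\le x<2^{i+1}d$. In the first case $i\ge0$, and in the second $i\le j$. In every case, both factors in
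$$2^ju=(2^id)(2^{j-i}e)$$
lie in $M(A)$ and satisfy $R_r$. ∎

## 4. Universal conservativity

**Proposition 10.** For every countable $\mathbb Z$-ring $D$, there is a model of TEIP extending $D^{\ge0}$ in which every positive element of $\bigcap_n2^nD$ satisfies all the formulas $R_k$.

*Proof.* Start from $D\otimes\mathbb Q$ and perform a countable sequence of steps, with union $A$. Each stage is countable, so bookkeeping lets us arrange the following.

- Approximation steps ensure (IP).
- Infinitely many large steps make the eligible elements cofinal.
- For each eligible $u\in A$ and each $x\in M(A)$ with $1\prec x\prec u$, some step splits $u$ with $s=x$.

Apply Lemma 9 with every $W_r$ equal to the set of all eligible elements. It follows that these elements satisfy every $R_k$. They are cofinal, so $M(A)\models\mathrm{TEIP}$ by Theorem 1. Finally, every positive element of $\bigcap_n2^nD$ is eligible. ∎

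This already answers Jeřábek's conservativity question. To preserve a given exponential function, we adapt the back-and-forth argument of [J, §3].

Let $(N,P)$ be an $\aleph_1$-saturated elementary extension of a structure given by Lemma 6. Put $Z=N\cup-N$ and $\Pi=P\cup P^{-1}$. These are ordered groups under addition and multiplication, respectively. Their least elements above the identity are $1$ and $2$, and both $Z/\mathbb Z$ and $\Pi/2^{\mathbb Z}$ are divisible.

A *partial exponential* is a homomorphism $E:G\to\Pi$, where $\mathbb Z\subseteq G\subseteq Z$ is a countable subgroup with $G/\mathbb Z$ divisible, such that $E(1)=2$ and $E(g)>g$ for all $g\in G$.

Such an $E$ is strictly increasing. Division with remainder shows that $G$ is pure: if $y\in Z$, $n\ge1$ and $ny\in G$, then $y\in G$. Also,
$$E(g)\succ g^n\quad\text{for all positive infinite }g\in G\text{ and all }n\in\mathbb N.\tag{‡}$$
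Indeed, write $g=(n+1)g_0+r$ with $0\le r\le n$. Then $E(g)\ge E(g_0)^{n+1}>g_0^{n+1}\succ g^n$.

**Lemma 11.** A partial exponential can be extended to include any given element of $Z$ in its domain, or any given element of $\Pi$ in its range.

*Proof.* Say that $a\in Z\setminus G$ *matches* $b\in\Pi$ if the following hold for all $n\ge1$:

1. For $0\le j<n$, we have $a-j\in nZ$ if and only if $b/2^j$ is an $n$th power in $\Pi$.
2. If $g\in G$ and $g<a$, then $b/E(g)>(a-g)^n$. If $g\in G$ and $g>a$, then $E(g)/b>(g-a)^n$.

Given a matching pair, let $G'$ consist of the $y\in Z$ with $ny=g+ma$ for some $n\ge1$, $g\in G$ and $m\in\mathbb Z$. Then $G'/\mathbb Z$ is divisible. Put
$$E'(y)=(E(g)b^m)^{1/n}.$$
By purity of $G$, this is a well-defined homomorphism extending $E$. By (1), its values lie in $\Pi$.

To check growth, let $y>0$. If $m=0$, then $y\in G$. Otherwise we can write $ny=m(a-g_0)+r$ with $g_0\in G$ and $r\in\mathbb Z$. Here $a-g_0$ is infinite and has the same sign as $m$. By (2), $E'(y)^n=2^r(b/E(g_0))^m$ exceeds every standard power of $|a-g_0|\asymp y$. So $E'(y)>y$, and $E'$ is a partial exponential with $E'(a)=b$.

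It remains to find matches. By saturation, we need only satisfy finitely many of the conditions. We may take the same $n$ in all the inequalities.

*Given $a\notin G$.* Condition (2) imposes lower bounds $E(g)(a-g)^n$ and upper bounds $E(g')/(g'-a)^n$ on $b$, for $g<a<g'$. The ratio of any upper bound to any lower bound is at least $E(g'-g)/(g'-g)^{2n}$, which is infinite by (‡). The permitted interval thus contains arbitrarily long finite runs of consecutive elements of $\Pi$. So we can also meet the finitely many congruences.

*Given $b\notin E(G)$.* We impose
$$g<a<g+(b/E(g))^{1/n}\quad\text{when }E(g)<b,$$
$$g'-(E(g')/b)^{1/n}<a<g'\quad\text{when }E(g')>b.$$
Taken together, these conditions imply $a\notin G$ and (2). All the displayed ratios are infinite. We check that each lower bound is infinitely far below each upper bound.

- The difference $g'-g$ is infinite because $E(g')/E(g)$ is.
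- Compare a lower bound $g_1$ with $g+(b/E(g))^{1/n}$. If $g_1-g$ is positive and infinite, use $b/E(g)>E(g_1-g)$ and (‡). Otherwise it suffices that the root is infinite.
- The comparison of $g'-(E(g')/b)^{1/n}$ with an upper bound $g_1'$ is symmetric.
- For the two bounds containing roots, one of $b/E(g)$ and $E(g')/b$ is at least $E(g'-g)^{1/2}$. Its $n$th root is $\succ g'-g$ by (‡).

The permitted interval has infinite length, so again we can meet the congruences. ∎

**Proof of Theorem 2.** Take an $\aleph_1$-saturated elementary extension of the model in Proposition 10.

If a function $\exp$ is given on $D^{\ge0}$, extend it to a homomorphism $E_0$ on $D$ by $E_0(-x)=1/\exp(x)$. Otherwise let $E_0$ be $j\mapsto2^j$ on $\mathbb Z$. The range $H$ of $E_0$ is good. Indeed, $H/2^{\mathbb Z}$ is divisible, and each element of $H^{\ge1}$ is either a standard power of $2$ or lies in $\bigcap_n2^nD$.

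Apply Lemma 6 with $X=D^{\ge0}$, and pass to an $\aleph_1$-saturated elementary extension $(N,P)$ of the resulting structure. There $E_0$ is a partial exponential.

Build increasing chains of countable elementary submodels $M_i$ of $(N,P)$ and partial exponentials $E_i$. Choose $M_i$ to contain $D^{\ge0}$ and every $g$ and $E_i(g)$ with $0\le g\in\operatorname{dom}E_i$. By Lemma 11, choose $E_{i+1}$ with domain containing $M_i$ and range containing $P\cap M_i$.

On $M=\bigcup_iM_i$, the union of the $E_i$ satisfies (Exp) and has range $P\cap M$. It therefore satisfies (Log).

Both conservativity statements follow, because a countable countermodel to a universal sentence remains a countermodel after extension. ∎

## 5. The strict hierarchy

We now limit the depth of splitting. A forcing argument will show that sentences with few quantifier alternations cannot detect the limit.

### Conditions

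A *tower* is a finite sequence of steps starting from $\mathbb Q$. To make the towers form a set, take all underlying sets inside one fixed uncountable set.

The *nodes* of a tower are the elements $x$ added in large steps and the elements $d,e$ added in splitting steps. We allow only nodes to be split. When $u=de$ is a splitting step, $d$ and $e$ are *children* of $u$. A node may be split many times.

A *condition* $p$ consists of:

- a tower, whose last ring is denoted by $A_p$;
- a *tag* $t_p(w)\in\mathbb N$ for each node $w$, such that no child has a larger tag than its parent;
- a set of nodes, called *sealed*.

A condition $q$ *extends* $p$ if it continues the tower of $p$, retains its tags and seals, and obeys the following rule:

> If $u$ is sealed in $p$, then every child of $u$ created after $p$ has a strictly smaller tag than $u$.

This relation is transitive. Let $\mathbb P_\omega$ be the set of all conditions, and let $\mathbb P_k$ consist of those whose tags are at most $k$.

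Write $p\sim_n p'$ if the two conditions have the same tower and, for every node $w$, either both tags of $w$ are at least $n$, or the tags are equal and $w$ is sealed in both conditions or in neither.

**Lemma 12 (retagging).** Let $n\le\alpha,\beta\le\omega$. Suppose $p\in\mathbb P_\alpha$, $p'\in\mathbb P_\beta$ and $p\sim_{n+1}p'$. For every extension $q\in\mathbb P_\alpha$ of $p$, there is an extension $q'\in\mathbb P_\beta$ of $p'$ with $q\sim_nq'$.

*Proof.* Use the tower of $q$. Keep the tags of $p'$ on old nodes, and give each new node $w$ the tag $\min(t_q(w),n)$. Seal the nodes sealed in $p'$, and also the nodes sealed in $q$ whose tags are below $n$.

Tags do not increase from parent to child, since $t_{p'}(u)\ge\min(t_p(u),n)$ for every old node $u$.

Suppose that $w$ is a new child of a node $u$ sealed in $p'$. If $t_{p'}(u)>n$, then $t_{q'}(w)\le n<t_{p'}(u)$. Otherwise $u$ is sealed in $p$ with the same tag, so $t_{q'}(w)\le t_q(w)<t_{p'}(u)$. Thus $q'$ extends $p'$.

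Finally, a node of tag below $n$ that is sealed in $p'$ is sealed in $p$, and hence in $q$. It follows that $q\sim_nq'$. ∎

### Forcing

Call quantifier-free formulas $\exists_0$. Call $\exists\bar x\,\neg\psi$ an $\exists_{n+1}$ formula when $\psi$ is $\exists_n$. The negation of a $\forall_n$ sentence is logically equivalent to an $\exists_n$ sentence.

For $p\in\mathbb P_\alpha$ and sentences with parameters in $M(A_p)$, define forcing as follows.

- If $\theta$ is quantifier-free, then $p\Vdash_\alpha\theta$ means $M(A_p)\models\theta$.
- $p\Vdash_\alpha\exists\bar x\,\neg\psi(\bar x)$ means that, for some $\bar a\in M(A_p)$, no extension of $p$ in $\mathbb P_\alpha$ forces $\psi(\bar a)$.

Forcing is preserved by extension.

**Lemma 13.** Let $n\le\alpha,\beta\le\omega$, and let $p\in\mathbb P_\alpha$ and $p'\in\mathbb P_\beta$ satisfy $p\sim_np'$. Then $p\Vdash_\alpha\psi$ if and only if $p'\Vdash_\beta\psi$, for every $\exists_n$ sentence $\psi$.

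*Proof.* We use induction on $n$. For $n=0$, the two conditions have the same ring.

Suppose $p\sim_{n+1}p'$, and let $\bar a$ witness $p\Vdash_\alpha\exists\bar x\,\neg\psi(\bar x)$, where $\psi$ is $\exists_n$. If an extension of $p'$ forced $\psi(\bar a)$, then Lemma 12 and the induction hypothesis would give an extension of $p$ forcing it. So $\bar a$ is also a witness for $p'$. The converse is symmetric. ∎

Consider a sequence $p_0,p_1,\ldots$ of successive extensions in $\mathbb P_\alpha$. Put $A=\bigcup_iA_{p_i}$ and $M=M(A)$. Call the sequence *$\alpha$-generic* if the following hold.

- **(G1)** $A$ satisfies (IP).
- **(G2)** For every natural number $r\le\alpha$, the nodes of tag $r$ are cofinal in $A$.
- **(G3)** If $u$ is a node of tag greater than $r$, and $x\in M$ satisfies $1\prec x\prec u$, then some step splits $u$ with $s=x$ and gives both children tag $r$.
- **(G4)** For infinitely many $i$, all nodes of $p_i$ are sealed and $p_{i+1}$ is obtained from $p_i$ by a small step.
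- **(G5)** For every $n$ and every $\exists_n$ sentence $\psi$ with parameters in $M$, some $p_i$ containing these parameters either forces $\psi$ or has no extension that forces $\psi$.

Each individual requirement can be met by extending any condition over which its parameters are defined. In (G3), sealing is no obstacle because the children receive smaller tags. Each stage generates only countably many requirements. By bookkeeping, every condition in $\mathbb P_\alpha$ therefore starts an $\alpha$-generic sequence.

For a generic sequence and any $\exists_n$ sentence $\psi$ with parameters in $M$,
$$M\models\psi\quad\Longleftrightarrow\quad p_i\Vdash_\alpha\psi\text{ for some }i.\tag{T}$$
This follows by induction on $n$. For the inductive step, (G5) and preservation of forcing show that no $p_i$ forces $\psi(\bar a)$ exactly when some $p_i$ containing $\bar a$ has no extension forcing it.

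By (G1), $M\models\mathrm{IOpen}$. By (G3), Lemma 9 applies with $W_r$ the set of nodes of tag at least $r$. Together with (G2), this gives
$$M\models\forall x\,C_r(x)\quad\text{for every natural number }r\le\alpha.$$
In particular, **every $\omega$-generic sequence yields a model of TEIP**, by Theorem 1.

### Tags bound the depth of factorization

**Lemma 14.** Let $A$ and $M$ come from a generic sequence. If $a\in M$ is infinite and $M\models R_{r+1}(a)$, then some node of tag at least $r+1$ divides $a$ in $A$.

*Proof.* We use induction on $r$. By (G4), choose a condition $p$ in the sequence and an infinite $x\in M$ such that $a\in A_p$, all nodes of $p$ are sealed, and $x\prec c$ for every infinite $c\in A_p$.

Since $x<a$, there is a factorization $a=fg$ in $M$ with $f\le x<2f$ and $R_r(f)$. As $f\asymp x$, the element $f$ is infinite and does not belong to $A_p$.

Some node $w$ of tag at least $r$ divides $f$. If $r>0$, this is the induction hypothesis. If $r=0$, consider the step at which $f$ first appears. By Lemma 8(a), the ring produced by that step also contains $g$. Lemma 8(b) then supplies $w$.

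Nonzero elements of $A$ are $\succeq1$, so $w\preceq f\asymp x$. Since $w$ is infinite, it was created after $p$. It also divides $a$. Apply Lemma 8 to the step creating $w$: this step is a splitting, and the parent of $w$ divides $a$.

If that parent was also created after $p$, repeat the argument. After finitely many repetitions we reach a node $u$ of $p$ that divides $a$, and whose child on the path to $w$ was created after $p$. Since $u$ is sealed in $p$, its tag exceeds the tag of that child. Tags do not increase along the path, so the tag of $u$ exceeds the tag of $w$. It is therefore at least $r+1$. ∎

**Proof of Theorem 3.** Let $M$ come from a $k$-generic sequence. It is a nonstandard model of $\mathrm{IOpen}+\forall x\,C_k(x)$.

All tags are at most $k$. By Lemma 14, no infinite element of $M$ satisfies $R_{k+1}$. Standard powers of $2$ do satisfy it. Hence $C_{k+1}$ defines exactly $\mathbb N$.

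Let $\sigma$ be a $\forall_k$ consequence of TEIP, and let $\psi$ be an $\exists_k$ sentence equivalent to $\neg\sigma$. Suppose $M\models\psi$. By (T), some $p\in\mathbb P_k$ satisfies $p\Vdash_k\psi$. Since $p\in\mathbb P_\omega$ and $p\sim_kp$, Lemma 13 gives $p\Vdash_\omega\psi$.

An $\omega$-generic sequence starting from $p$ then yields a model of $\mathrm{TEIP}+\neg\sigma$, which is impossible. Thus $M\models\sigma$. ∎

## References

- **[BR]** J. Barwise and A. Robinson, *Completing theories by forcing*, Ann. Math. Logic 2 (1970), 119–142.
- **[HW]** S. Hetzl and T. L. Wong, *Some observations on the logical foundations of inductive theorem proving*, Log. Methods Comput. Sci. 13(4:10) (2017); corrected version, arXiv:1704.01930.
- **[J]** E. Jeřábek, *On the theory of exponential integer parts*, arXiv:2404.06888.
- **[K1]** K. Kovalyov, *Some conservativity results for weak arithmetic theories in a language with exponentiation*, arXiv:2611.32205.
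- **[K2]** K. Kovalyov, *On a fragment of the universal theory of the real exponential field and $x^y$-integer parts of its models*, arXiv:2612.01938.
- **[Sh]** J. C. Shepherdson, *A non-standard model for a free variable fragment of number theory*, Bull. Acad. Polon. Sci. 12 (1964), 79–86.
- **[St]** J. R. Steel, *Forcing with tagged trees*, Ann. Math. Logic 15 (1978), 55–74.
- **[W]** A. J. Wilkie, *Some results and problems on weak systems of arithmetic*, in Logic Colloquium '77, North-Holland, 1978, 285–296.
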